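\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PS}{\mathcal{P}_S}
\newcommand{\emp}{\hat{\mu}_n}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the large deviation principle for Hopfield networks with correlated synaptic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faugeras, MacLaurin and Tanr\'e proved an annealed large deviation principle, on any bounded time interval, for the empirical measure of a Hopfield network with correlated Gaussian weights. They showed that the rate function vanishes at a single measure, which is Gaussian and solves an infinite system of non-Markovian equations. We give a short proof of their whole theorem. Instead of solving the annealed equations in terms of the noise, we recover the noise from the solution. This map is explicit, one martingale estimate shows that it is close to a continuous map, and one application of Gronwall's Lemma inverts it.
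\end{abstract}

\noindent{\em AMS Subject Classification}: 60F10, 60H10, 60K35, 82C44, 92B20

\section{Introduction}

This paper concerns the behaviour of a Hopfield network \cite{H} with random synaptic weights as the number of neurons grows. Sompolinsky, Crisanti and Sommers \cite{SCS} obtained mean-field equations for independent weights by the methods of statistical physics. The rigorous large deviation approach is due to Ben Arous and Guionnet \cite{BG,G}, who treated Langevin spin glasses with independent Gaussian couplings. Moynot and Samuelides \cite{MS} carried it over to neural networks in discrete time, and Faugeras and MacLaurin \cite{FM} allowed correlated weights in that setting. The more recent papers \cite{DLZ,FT,AH,To} deal with universality and rates of convergence when the weights are independent.

For correlated weights in continuous time, the Large Deviation Principle (LDP) is due to Faugeras, MacLaurin and Tanr\'e \cite{FMT}, and theirs is the only proof that we know. They write the annealed network as an SDE driven by Brownian motions and prove that an Euler scheme for this SDE is an exponentially good approximation. This is a stability estimate for a large non-Markovian system with random coefficients. It takes discrete Fourier analysis, Gaussian moments up to order six and an induction on a stopping time. Further arguments on stochastic Volterra equations then identify the limit.

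We need no stability estimate for the finite system. The Brownian motion driving the annealed SDE is the trajectory minus the integral of its drift. Its empirical measure is therefore close to an explicit function $\Phi$ of the empirical measure of the network, and checking this amounts to comparing one stochastic integral with its Riemann sums. By compactness, the LDP then follows from the injectivity of $\Phi$. Injectivity is a statement about one fixed measure, for which the coefficients are deterministic, and an $L^1$ Gronwall estimate proves it. The same estimate identifies the rate function with that of \cite{FMT}, gives uniqueness for the limit equations and shows that their solution is Gaussian.

Several ingredients are borrowed. The annealed SDE, the kernels $L_\mu$ and the Euler maps $\Psi^m$ come from \cite{FMT}, which builds on \cite{BG}; we prove everything that we use about them. We derive the SDE from Bayes' formula and the innovation process \cite{LS}, as Arnese and Hu \cite{AH} do for independent weights. Transporting an LDP from the noise to the solution goes back to Tanaka \cite{Ta}; see also \cite{Fi,CDFM}. Our compactness argument is an approximate form of the inverse contraction principle \cite[Th.~4.2.4]{DZ}, carried out with Puhalskii's method of subsequences \cite{Pu}.

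\section{The model and the main result}

Fix $T,\sigma>0$ and a $1$-Lipschitz function $f:\R\to[0,1]$. Let $I_n=\{-n,\dots,n\}$, with addition modulo $N=2n+1$, and let $I_\infty=\Z$. The network is
\begin{equation}\label{eq:model}
dV^i_t=\sum_{j\in I_n}J^{ij}f(V^j_t)\,dt+\sigma\,dB^i_t,\qquad V^i_0=0,\qquad i\in I_n .
\end{equation}
The $B^i$ are independent Brownian motions. The matrix $J$ is independent of them, and its law $\gamma$ is centered Gaussian with
\[
\E[J^{ij}J^{kl}]=\frac1N R\big((k-i)\bmod I_n,\ (l-j)\bmod I_n\big).
\]
As in \cite{FMT}, $R$ is the autocorrelation of a stationary field on $\Z^2$ and satisfies two hypotheses.
\begin{enumerate}
\item $|R(k,l)|\le a_kb_l$ for positive sequences with $a_k=o(|k|^{-3})$ and $b:=\sum_l b_l<\infty$. We set $a=\sum_ka_k$. Of the decay of $a_k$ we only use $\sum_k|k|a_k<\infty$.
\item The Fourier transform of $R$ is strictly positive on the torus.
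\end{enumerate}
By uniform convergence there is $q_0\ge1$ such that $R\one_{I_q\times I_q}$ has a strictly positive Fourier transform for $q_0\le q\le\infty$. We consider networks with $n\ge q_0$. Vectors and matrices carry the Euclidean (Hilbert--Schmidt) product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. The covariance operator $\Sigma$ of $J$ is a convolution on $I_n\times I_n$, whose eigenvalues are values of the Fourier transform of $N^{-1}R\one_{I_n\times I_n}$. Hence
\begin{equation}\label{eq:Sigma}
0<\Sigma\le \frac{ab}{N}\,\Id .
\end{equation}

Let $\T=\mathcal C([0,T],\R)$ and $\|x\|_t=\sup_{s\le t}|x_s|$. Give $\T^\Z$ the product topology, and let $\PS$ be the Polish space of shift-invariant probability measures on $\T^\Z$ with the weak topology. This topology is metrized by $D_T$, where
\[
D_t(\mu,\nu)=\inf_\xi\int\sum_{j\in\Z}b_j\big(1\wedge\|u^j-v^j\|_t\big)\,d\xi(u,v)
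\]
and $\xi$ ranges over the couplings of $\mu$ and $\nu$. We identify $u\in\T^N$ with its periodic extension to $\Z$ and set $\emp(u)=N^{-1}\sum_{i\in I_n}\delta_{S^iu}\in\PS$, where $S$ is the shift.

Let $P$ be the law of $\sigma B^0$, let $P^N(J)$ be the law of the solution of \eqref{eq:model} given $J$, and let $Q^n=\int P^N(J)\,d\gamma(J)$ be the annealed law. The laws of $\emp$ under $Q^n$ and under $P^{\otimes N}$ are denoted by $\Pi^n$ and $\Pi^n_0$.

For $\mu\in\PS$, $q_0\le q\le\infty$ and $k\in I_q$, define
\[
K^k_{q,\mu}(t,s)=\sum_{l\in I_q}R(k,l)\int f(v^0_t)f(v^l_s)\,d\mu(v).
\]
For each $t$, let $L_{q,\mu}(t,\cdot)$ be the solution in $L^2(I_q\times[0,t])$ of
\begin{equation}\label{eq:WH}
L^k(t,s)+\sigma^{-2}\sum_{l\in I_q}\int_0^tL^l(t,u)K^{k-l}_{q,\mu}(u,s)\,du=K^k_{q,\mu}(t,s),\qquad k\in I_q,\ s\le t
\end{equation}
(see Lemma~\ref{lem:kernel}). We put $L^k_{q,\mu}=0$ for $k\notin I_q$, and we omit $q$ when $q=\infty$. Thus $L_\mu(t,s)$ is the value at $(t,s)$ of the kernel of $K_\mu(\Id+\sigma^{-2}K_\mu)^{-1}$ on $L^2(\Z\times[0,t])$, which is the definition in \cite[Appendix C]{FMT}. Note that $L_{q,\mu}(t,\cdot)$ depends only on the restriction of $\mu$ to $[0,t]$.

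We prove the following result, which is \cite[Th.~2.5]{FMT}. The specific entropy $I^{(3)}$ is recalled in Theorem~\ref{th:DV}, the Euler maps $\Psi^m$ are defined in Section~\ref{sec:maps}, and $\mu^{I_n}$ is the marginal of $\mu$ on the coordinates in $I_n$.

\begin{theorem}\label{th:main}\
\begin{enumerate}[(i)]
\item The sequence $(\Pi^n)$ satisfies an LDP on $\PS$ with speed $N$ and a good rate function $H$.
\item The limit $\Psi(\zeta)=\lim_m\Psi^m(\zeta)$ exists whenever $I^{(3)}(\zeta)<\infty$. Extended by a constant, $\Psi:\PS\to\PS$ is measurable, and
\[
H(\mu)=\inf\{I^{(3)}(\zeta):\ \Psi(\zeta)=\mu\}.
\]
Moreover $H(\mu)=\infty$ unless $\mu^{I_n}\ll P^{\otimes N}$ for every $n\ge0$.
\item The only zero of $H$ is $\mu_*=\Psi(P^{\otimes\Z})$.
\item The McKean--Vlasov system
\begin{equation}\label{eq:limit}
Z^j_t=\sigma W^j_t+\int_0^t\theta^j_s\,ds,\qquad
\theta^j_t=\sigma^{-2}\sum_{i\in\Z}\int_0^tL^{i-j}_{\mu}(t,s)\,dZ^i_s,\qquad j\in\Z,
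\end{equation}
with $\mu=\mathrm{Law}(Z)\in\PS$ and independent Brownian motions $W^j$, has a unique weak solution. Its law is $\mu_*$, and $\mu_*$ is Gaussian. Uniqueness also holds for the linear system in which $L_{\mu_*}$ is prescribed and the condition on the law of $Z$ is dropped.
\end{enumerate}
\end{theorem}

\begin{remark}
Solutions of \eqref{eq:limit} are understood to satisfy $\sup_j\E\int_0^T|\theta^j_t|\,dt<\infty$, so that the series converges in $L^1$; the class of solutions is left implicit in \cite{FMT}. The distance used there has $\|f(u^j)-f(v^j)\|_T$ in place of $1\wedge\|u^j-v^j\|_T$. It is smaller than ours, so the LDP holds for it as well.
\end{remark}

\begin{remark}\label{rem:sigma}
The drift in \eqref{eq:limit} is printed in \cite{FMT} with the factor $\sigma^{-1}$ instead of $\sigma^{-2}$. This is a misprint, invisible when $\sigma=1$: between Proposition 3.4 and Corollary 3.6 there, $dB$ becomes $dV$ rather than $dV/\sigma$. For a check, take $f\equiv1$ and $R=\one_{\{(0,0)\}}$. Then $V^j_t$ has variance $\sigma^2t+t^2$ and $L^0_\mu(t,s)=\sigma^2/(\sigma^2+t)$, and only the factor $\sigma^{-2}$ reproduces this variance. It is also the factor found in \cite{FT} for independent weights.
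\end{remark}

Like \cite{FMT}, we start from the Donsker--Varadhan theorem for i.i.d.\ sequences; see \cite[Ch.~6]{RS} or \cite[Ch.~6]{DZ}. We write $I^{(2)}$ for relative entropy.

\begin{theorem}\label{th:DV}
The sequence $(\Pi_0^n)$ satisfies an LDP on $\PS$ with speed $N$ and good rate function
\[
I^{(3)}(\mu)=\lim_{n\to\infty}\frac1NI^{(2)}(\mu^{I_n}|P^{\otimes N})=\sup_{n\ge0}\frac1NI^{(2)}(\mu^{I_n}|P^{\otimes N}).
\]
In particular, $I^{(3)}$ vanishes only at $P^{\otimes\Z}$, and $I^{(3)}(\mu)<\infty$ implies $\mu^{I_n}\ll P^{\otimes N}$ for all $n$.
\end{theorem}

Besides the contraction principle and the uniqueness of rate functions, we use two general facts about sequences of laws on a Polish space. An LDP with a good rate function implies exponential tightness \cite[Ex.~4.1.10]{DZ}. An exponentially tight sequence has a subsequence that satisfies an LDP with a good rate function (\cite{Pu}, \cite[Lemma 4.1.23]{DZ}).

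\begin{corollary}
For almost all weights and Brownian paths, $\emp(V)\to\mu_*$.
\end{corollary}
\begin{proof}
Since $H$ is good, its infimum over $\{D_T(\cdot,\mu_*)\ge\delta\}$ is positive for each $\delta>0$. Apply the upper bound and the Borel--Cantelli Lemma.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

In Section~\ref{sec:annealed} we extract from the annealed network $V$ a process $X$ of law $P^{\otimes N}$. In Section~\ref{sec:maps} we define the corresponding map $\Phi$ on measures and its continuous approximations $\Phi^m$, and we show that the Euler scheme inverts $\Phi$. Section~\ref{sec:LDP} deduces the LDP from two exponential estimates, which are proved in Sections~\ref{sec:tight} and~\ref{sec:approx}. Section~\ref{sec:limit} treats the limit equations.

The letter $C$ denotes constants depending only on $\sigma,T,(a_k),(b_l)$. For a family of functions $g=(g^k)_{k\in\Z}$ we set $\|g\|_{1,t}=\sum_k\|g^k\|_t$, and for a kernel we write $\|L\|_{1,t}=\|L(t,\cdot)\|_{1,t}$. All that we need about the kernels is contained in the next lemma, proved in Appendix~\ref{app:cov}.

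\begin{lemma}\label{lem:kernel}
Equation \eqref{eq:WH} has a unique solution, and each $L^k_\mu$ is continuous on $\{0\le s\le t\le T\}$. There is a sequence $\varepsilon_q\to0$ such that, for all $\mu,\nu\in\PS$, $t\le T$, $p\ge0$ and $q\ge q_0$,
\begin{gather}
\sum_{|k|\ge p}\|L^k_\mu(t,\cdot)\|_t\le C(1+p)^{-1/2},\label{eq:tail}\\
\|L_\mu-L_\nu\|_{1,t}\le CD_t(\mu,\nu),\qquad \|L_{q,\mu}-L_\mu\|_{1,t}\le\varepsilon_q\le C.\label{eq:lip}
\end{gather}
\end{lemma}

\subsection{The finite-size annealed process and its innovation}\label{sec:annealed}

Let $(\mathcal F_t)$ be the filtration of $V$ and let $F_t=(f(V^j_t))_{j\in I_n}$, so that $|F_t|^2\le N$. Let $U^i_t$ be the matrix whose $i$-th row is $F_t$ and whose other rows vanish. The drift of $V^i$ is then $(JF_t)^i=\langle U^i_t,J\rangle$. Define
\[
Y_t=\sum_{i\in I_n}\int_0^tU^i_s\,dV^i_s,\qquad
A_t=\sum_{i\in I_n}\int_0^tU^i_s\otimes U^i_s\,ds,\qquad
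\Sigma_t=(\Sigma^{-1}+\sigma^{-2}A_t)^{-1}.
\]
Here $A_t$ is a nonnegative operator on matrices, so $0<\Sigma_t\le\Sigma$.

\begin{proposition}\label{prop:innov}
Under $Q^n$ the process
\begin{equation}\label{eq:X}
X^j_t=V^j_t-\sigma^{-2}\int_0^t\langle U^j_s,\Sigma_sY_s\rangle\,ds,\qquad j\in I_n,
\end{equation}
has law $P^{\otimes N}$. Moreover, for $j,k\in I_n$ and $s\le t$,
\begin{equation}\label{eq:ident}
\langle U^j_t,\Sigma_tU^{j+k}_s\rangle=L^k_{n,\emp(V)}(t,s).
\end{equation}
\end{proposition}
\begin{proof}
For fixed $J$ the drift is bounded, and Girsanov's Theorem gives
\begin{equation}\label{eq:girsanov}
\frac{dP^N(J)}{dP^{\otimes N}}\Big|_{\mathcal F_t}=\exp\Big(\frac{\langle J,Y_t\rangle}{\sigma^2}-\frac{\langle J,A_tJ\rangle}{2\sigma^2}\Big).
\end{equation}
By Bayes' formula, the law of $J$ given $\mathcal F_t$ is proportional to \eqref{eq:girsanov} times $\gamma$. It is therefore Gaussian with covariance $\Sigma_t$ and mean $\sigma^{-2}\Sigma_tY_t$. Hence
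\[
X_t=\sigma B_t+\int_0^t\big(JF_s-\E[JF_s\,|\,\mathcal F_s]\big)\,ds,
\]
and $\E[X_t-X_s\,|\,\mathcal F_s]=0$ for $s\le t$. Thus $X$ is a continuous $(\mathcal F_t)$-martingale with bracket $\sigma^2t\,\Id$, and L\'evy's Theorem gives its law.

By the definition of $\Sigma$, we have $\langle U^i_u,\Sigma U^k_s\rangle=K^{k-i}_{n,\emp(V)}(u,s)$. Apply the identity $\Sigma_t+\sigma^{-2}\Sigma_tA_t\Sigma=\Sigma$ to $U^{j+k}_s$ and take the product with $U^j_t$. The result says that the left side of \eqref{eq:ident} solves \eqref{eq:WH} with $q=n$ and $\mu=\emp(V)$.
\end{proof}

\subsection{Construction of the maps $\Phi^m$, $\Phi$ and $\Psi^m$}\label{sec:maps}

Write $t^{(m)}=(T/m)\lfloor mt/T\rfloor$. The integral of a step function against a path $x\in\T$ is a finite sum of increments. In particular,
\begin{equation}\label{eq:crude}
\Big|\int_0^tg(s^{(m)})\,dx_s\Big|\le2m\|g\|_t\|x\|_T .
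\end{equation}

\subsubsection{From the solution to the noise}

For $\mu\in\PS$ and $x\in\T^\Z$, set
\[
\Gamma^m_\mu(x)^j_t=x^j_t-\sigma^{-2}\int_0^t\sum_{|k|\le m^3}\int_0^sL^k_\mu(s,u^{(m)})\,dx^{j+k}_u\,ds,\qquad
\Phi^m(\mu)=\mu\circ(\Gamma^m_\mu)^{-1}.
\]
The map $\Gamma^m_\mu$ commutes with the shift, and $(\mu,x)\mapsto\Gamma^m_\mu(x)$ is jointly continuous by \eqref{eq:lip} and \eqref{eq:crude}. By Skorokhod's representation, $\Phi^m:\PS\to\PS$ is continuous.

Call $\mu\in\PS$ \emph{regular} if
\[
c_\mu:=\sup_g\int\Big(\|x^0\|_T+\Big|\int_0^Tg(s)\,dx^0_s\Big|\Big)\,d\mu(x)<\infty,
\]
where $g$ ranges over the step functions with $|g|\le1$. Every $\mu$ with $I^{(3)}(\mu)<\infty$ is regular. Indeed, if $\phi(x^0)$ denotes the integrand, the entropy inequality gives
\[
\int\phi\,d\mu^{I_0}\le I^{(2)}(\mu^{I_0}|P)+\log\int e^\phi\,dP\le I^{(3)}(\mu)+C.
\]
The last bound holds because, under $P$, $\|x^0\|_T$ has all exponential moments and $\int g\,dx^0$ is centered Gaussian with variance at most $\sigma^2T$.

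Let $Z$ have a regular law $\mu$. By uniform approximation, the integrals $\int_0^tg\,dZ^j\in L^1$ extend to piecewise continuous deterministic $g$. They agree with It\^o's integrals when $Z^j$ is a semimartingale, and
\begin{equation}\label{eq:integrator}
\E\Big|\sum_k\int_0^tg^k(s)\,dZ^{j+k}_s\Big|\le c_\mu\|g\|_{1,t}.
\end{equation}
We may therefore define
\[
\theta^j_t=\sigma^{-2}\sum_{k\in\Z}\int_0^tL^k_\mu(t,s)\,dZ^{j+k}_s,\qquad
\Gamma_\mu(Z)^j_t=Z^j_t-\int_0^t\theta^j_s\,ds,\qquad
\Phi(\mu)=\mathrm{Law}(\Gamma_\mu(Z)).
\]
By \eqref{eq:integrator}, \eqref{eq:tail} and the continuity of $L^k_\mu$, the drift subtracted in $\Gamma^m_\mu(Z)^j$ converges to $\theta^j_t$ in $L^1$, uniformly in $t$. This provides a jointly measurable version of $\theta$, and shows that
\begin{equation}\label{eq:Phiconv}
\Phi^m(\mu)\longrightarrow\Phi(\mu)\quad\text{for every regular }\mu .
\end{equation}

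\subsubsection{From the noise to the solution}

Fix any integers $q_m\ge q_0$ tending to infinity. Given a process $\eta$ with law $\zeta\in\PS$, define $Z^m$ and its law $\mu_m$ by
\begin{equation}\label{eq:euler}
Z^{m,j}_t=\eta^j_t+\int_0^t\theta^{m,j}_s\,ds,\qquad
\theta^{m,j}_t=\sigma^{-2}\sum_{k\in I_{q_m}}\int_0^{t^{(m)}}L^k_{q_m,\mu_m}(t^{(m)},s^{(m)})\,dZ^{m,j+k}_s .
\end{equation}
This is an explicit recursion, since $\theta^m_t$ involves $Z^m$ and its law only up to time $t^{(m)}$. Each $Z^{m,j}_t$ is a finite linear combination of variables $\eta^i_s$ with $s\le t$, and the coefficients depend on $\eta$ only through $\zeta$. We set $\Psi^m(\zeta)=\mu_m$.

For paths starting at $0$, this is the scheme of \cite[Section 3.2]{FMT}, with noise $\eta=\sigma W$ and the normalization of Remark~\ref{rem:sigma}. On measures of finite specific entropy, $\Psi$ is defined there as the limit of a subsequence of $(\Psi^m)$. So the rate function in Theorem~\ref{th:main} is the one in \cite{FMT}.

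\begin{lemma}\label{lem:inverse}
Let $Z$ have a regular law $\mu$, and let $Z^m$ solve \eqref{eq:euler} with $\eta=\Gamma_\mu(Z)$. Then $\E\|Z^{m,j}-Z^j\|_T\to0$ for every $j$. In particular, $\Psi^m(\Phi(\mu))\to\mu$.
\end{lemma}
\begin{proof}
All the processes involved are functions of $Z$ that commute with the shift. So
\[
e_m(t)=\E\int_0^t|\theta^{m,j}_s-\theta^j_s|\,ds
\]
does not depend on $j$. It is finite, and it bounds both $\E\|Z^{m,j}-Z^j\|_t$ and $D_t(\mu_m,\mu)/b$. Write $\tau=t^{(m)}$. Since $s^{(m)}=\tau$ on $[\tau,t]$,
\begin{align*}
\sigma^2(\theta^{m,0}_t-\theta^0_t)
={}&\sum_k\int_0^\tau L^k_{q_m,\mu_m}(\tau,s^{(m)})\,(\theta^{m,k}_s-\theta^k_s)\,ds\\
&+\sum_k\int_0^\tau\big(L^k_{q_m,\mu_m}-L^k_\mu\big)(\tau,s^{(m)})\,dZ^k_s\\
&+\sum_k\int_0^t\big(L^k_\mu(\tau,s^{(m)})-L^k_\mu(t,s)\big)\,dZ^k_s-\sum_kL^k_\mu(\tau,\tau)(Z^k_t-Z^k_\tau).
\end{align*}
We take $L^1$ norms, using Lemma~\ref{lem:kernel} and \eqref{eq:integrator}. The first line contributes at most $Ce_m(t)$ and the second at most $c_\mu(\varepsilon_{q_m}+Ce_m(t))$. The third contributes at most
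\[
r_m(t)=c_\mu\sum_k\sup_{s\le t}\big|L^k_\mu(t^{(m)},s^{(m)})-L^k_\mu(t,s)\big|+C\,\E|Z^0_t-Z^0_{t^{(m)}}|.
\]
The functions $r_m$ are uniformly bounded and tend to $0$ pointwise, by \eqref{eq:tail}, the continuity of $L^k_\mu$ and dominated convergence. Therefore
\[
e_m(t)\le C(1+c_\mu)\int_0^te_m(s)\,ds+o(1)
\]
uniformly in $t$, and Gronwall's Lemma gives $e_m(T)\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(i)--(iii)}\label{sec:LDP}

We use the following two lemmas, proved in the next two subsections.

\begin{lemma}\label{lem:transfer}
For every $M>0$ there is $M'>0$ such that, for all $n\ge q_0$ and all Borel sets $O\subset\T^N$,
\[
P^{\otimes N}(O)\le e^{-NM'}\quad\Longrightarrow\quad Q^n(O)\le2e^{-NM}.
\]
In particular, $(\Pi^n)$ is exponentially tight.
\end{lemma}

\begin{lemma}\label{lem:approx}
Let $X$ be given by \eqref{eq:X}. For every $\delta>0$,
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\frac1N\log Q^n\Big(D_T\big(\Phi^m(\emp(V)),\emp(X)\big)>\delta\Big)=-\infty .
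\]
\end{lemma}

Under $Q^n$ the pair $(\emp(V),\emp(X))$ has marginal laws $\Pi^n$ and $\Pi^n_0$, by Proposition~\ref{prop:innov}. Both are exponentially tight, hence so is the law of the pair. From any subsequence we can thus extract another along which the pair satisfies an LDP with a good rate function $\mathcal I$. We now determine $\mathcal I$.

\medskip\noindent
\textit{Step 1: If $\mathcal I(\mu,\zeta)<\infty$, then $I^{(3)}(\mu)<\infty$.}
Fix $M>\mathcal I(\mu,\zeta)$. By the lower bound, along the subsequence,
\begin{equation}\label{eq:lower}
\liminf\frac1N\log Q^n\big((\emp(V),\emp(X))\in\mathcal O\big)>-M\quad\text{for every open }\mathcal O\ni(\mu,\zeta).
\end{equation}
Let $M'$ be given by Lemma~\ref{lem:transfer} and suppose that $I^{(3)}(\mu)>M'$. By lower semicontinuity, $\mu$ has a closed neighbourhood $\mathcal N$ with $\inf_{\mathcal N}I^{(3)}>M'$. For large $n$ we then have $\Pi^n_0(\mathcal N)\le e^{-NM'}$, so $\Pi^n(\mathcal N)\le2e^{-NM}$. This contradicts \eqref{eq:lower}.

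\medskip\noindent
\textit{Step 2: If $\mathcal I(\mu,\zeta)<\infty$, then $\zeta=\Phi(\mu)$ and $\mu=\lim_m\Psi^m(\zeta)$.}
Fix $\delta>0$. The set $\{(\mu',\zeta'):D_T(\Phi^m(\mu'),\zeta')>\delta\}$ is open. By Lemma~\ref{lem:approx} and \eqref{eq:lower}, it does not contain $(\mu,\zeta)$ once $m$ is large. Hence $\Phi^m(\mu)\to\zeta$. By Step 1, $\mu$ is regular, so \eqref{eq:Phiconv} gives $\zeta=\Phi(\mu)$. Lemma~\ref{lem:inverse} then gives $\Psi^m(\zeta)\to\mu$.

\medskip\noindent
\textit{Step 3: The rate function.}
Contraction to the second coordinate and Theorem~\ref{th:DV} yield
\[
\inf_\mu\mathcal I(\mu,\zeta)=I^{(3)}(\zeta).
\]
If $I^{(3)}(\zeta)<\infty$, there is thus some $\mu$ with $\mathcal I(\mu,\zeta)<\infty$. By Step 2, the limit $\Psi(\zeta)$ exists and is the only such $\mu$. Consequently
\[
\mathcal I(\mu,\zeta)=\begin{cases}I^{(3)}(\zeta)&\text{if }I^{(3)}(\zeta)<\infty\text{ and }\mu=\Psi(\zeta),\\ \infty&\text{otherwise.}\end{cases}
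\]
This does not depend on the subsequence, so the whole sequence of pairs satisfies the LDP with rate function $\mathcal I$. Contraction to the first coordinate gives (i) and the formula in (ii).

The graph of $\Psi$ over $\{I^{(3)}\le\alpha\}$ is, up to the order of the coordinates, the compact set $\{\mathcal I\le\alpha\}$. So $\Psi$ is continuous on each level set of $I^{(3)}$, and its extension by a constant is measurable. If $H(\mu)<\infty$, Step 1 gives $I^{(3)}(\mu)<\infty$, whence $\mu^{I_n}\ll P^{\otimes N}$ for all $n$. This proves (ii). Since $\mathcal I$ is good, the infimum defining $H(\mu)$ is attained when it is finite. As $I^{(3)}$ vanishes only at $P^{\otimes\Z}$, (iii) follows. \qed

\begin{remark}\label{rem:explicit}
Step 2 and Lemma~\ref{lem:inverse} remove the infimum from (ii): $H(\mu)=I^{(3)}(\Phi(\mu))$ if $\mu$ is regular, and $H(\mu)=\infty$ otherwise.
\end{remark}

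\subsection{Exponential tightness}\label{sec:tight}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
We restrict the operator norm of $J$, a standard device for these models \cite{DLZ,AH}. The unit sphere of $\R^N$ has a $\frac14$-net with at most $9^N$ points, and $\|J\|_{\rm op}\le2\max\langle x,Jy\rangle$, the maximum being over $x,y$ in the net \cite[Ch.~4]{Ve}. By \eqref{eq:Sigma}, each $\langle x,Jy\rangle$ is centered Gaussian with variance at most $ab/N$. Hence $\gamma(\|J\|_{\rm op}>r)\le81^Ne^{-Nr^2/(8ab)}$.

If $\|J\|_{\rm op}\le r$, the density \eqref{eq:girsanov} is the stochastic exponential of a martingale with bracket $\sigma^{-2}\int_0^T|JF_s|^2ds\le NTr^2/\sigma^2$. Its second moment under $P^{\otimes N}$ is then at most $e^{NTr^2/\sigma^2}$. By Cauchy--Schwarz,
\[
Q^n(O)\le81^Ne^{-Nr^2/(8ab)}+e^{NTr^2/(2\sigma^2)}P^{\otimes N}(O)^{1/2}.
\]
Take $r^2=8ab(M+\log81)$ and $M'=2M+Tr^2/\sigma^2$. Exponential tightness now passes from $(\Pi^n_0)$ to $(\Pi^n)$.
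\end{proof}

\subsection{Exponentially good approximations using $\Phi^m$}\label{sec:approx}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $\mu=\emp(V)$ and $X^m=\Gamma^m_\mu(V)$. Since $\Gamma^m_\mu$ commutes with the shift, $X^m$ is periodic and $\Phi^m(\mu)=\emp(X^m)$. Split $Y_t$ into a Riemann sum and a remainder:
\begin{equation}\label{eq:Delta}
Y_t=\sum_{i\in I_n}\int_0^tU^i_{s^{(m)}}\,dV^i_s+\Delta_t,\qquad
\Delta^{ij}_t=\int_0^t\big(F^j_s-F^j_{s^{(m)}}\big)\,dV^i_s .
\end{equation}
The first term is a finite sum, so the linear form $\langle U^j_t,\Sigma_t\,\cdot\,\rangle$ can be moved inside it although it is not $\mathcal F_s$-measurable. With \eqref{eq:X} and \eqref{eq:ident}, this gives
\[
\sigma^2\frac{d}{dt}\big(X^{m,j}_t-X^j_t\big)=\langle U^j_t,\Sigma_t\Delta_t\rangle
+\sum_{k\in\Z}\int_0^t\big(L^k_{n,\mu}-\one_{|k|\le m^3}L^k_\mu\big)(t,s^{(m)})\,dV^{j+k}_s .
\]
The first term is the $j$-th coordinate of the vector $(\Sigma_t\Delta_t)F_t$. By Cauchy--Schwarz and \eqref{eq:Sigma},
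\[
\frac1N\sum_{j\in I_n}|\langle U^j_t,\Sigma_t\Delta_t\rangle|\le N^{-1/2}\,|\Sigma_t\Delta_t|\,|F_t|\le\frac{ab}N|\Delta_t| .
\]
By Lemma~\ref{lem:kernel}, the kernel in the second term has $\|\cdot\|_{1,t}$ norm at most $\varepsilon_n+Cm^{-3/2}$. Using \eqref{eq:crude}, we obtain
\begin{align*}
D_T\big(\emp(X^m),\emp(X)\big)&\le\frac bN\sum_{j\in I_n}\|X^{m,j}-X^j\|_T\\
&\le\frac CN\sup_{t\le T}|\Delta_t|+C\big(m\varepsilon_n+m^{-1/2}\big)\frac1N\sum_{j\in I_n}\|V^j\|_T .
\end{align*}
By Lemma~\ref{lem:transfer}, it is enough to prove the required estimate for each of these two terms under $P^{\otimes N}$. For the first, this is Lemma~\ref{lem:mart}. For the second, note that $m\varepsilon_n+m^{-1/2}$ tends to $0$ when $n\to\infty$ and then $m\to\infty$, while for every $r$
\[
P^{\otimes N}\Big(\frac1N\sum_{j\in I_n}\|V^j\|_T>r\Big)\le\Big(e^{-r}\int e^{\|x\|_T}dP(x)\Big)^N.\qedhere
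\]
\end{proof}

\subsection{Identification of the limiting process}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{th:main}(iv)]
By Remark~\ref{rem:explicit}, $\mu_*$ is regular and $\Phi(\mu_*)=P^{\otimes\Z}$. Let $Z$ have law $\mu_*$. Then $W=\sigma^{-1}\Gamma_{\mu_*}(Z)$ is a family of independent Brownian motions, and \eqref{eq:limit} holds by the definition of $\Gamma_{\mu_*}$. By \eqref{eq:integrator}, $\E|\theta^j_t|$ is bounded. By Lemma~\ref{lem:inverse}, $Z^j_t$ is an $L^1$ limit of deterministic linear combinations of the variables $W^i_s$, $s\le t$. So $Z$ is Gaussian and adapted to the completed filtration of $W$. It is thus a strong solution.

Conversely, let $(Z,W)$ be a weak solution, with $Z$ of law $\mu$. Since $Z^0=\sigma W^0+\int_0^\cdot\theta^0_s\,ds$ with $\E\int_0^T|\theta^0_s|\,ds<\infty$, the measure $\mu$ is regular. Equation \eqref{eq:limit} says that $\Gamma_\mu(Z)=\sigma W$. By Lemma~\ref{lem:inverse}, $Z$ is the limit of the scheme \eqref{eq:euler} driven by $\sigma W$. Hence $Z$ is the same function of $W$ as above, and $\mu=\mu_*$.

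Finally, let $Z'$, with drift $\theta'$, solve the linear system with prescribed kernel $L_{\mu_*}$. Compare it with the strong solution $Z$ driven by the same $W$. By \eqref{eq:tail}, the bounded function $e(t)=\sup_j\E\int_0^t|\theta^j_s-\theta'^j_s|\,ds$ satisfies $e(t)\le C\int_0^te(s)\,ds$. So $e=0$ and $Z'=Z$.
\end{proof}

\appendix

\section{A martingale estimate}

The next lemma takes the place of the exponential moment inequality of Ben Arous and Guionnet used in \cite[Lemma A.1]{FMT}.

\begin{lemma}\label{lem:mart}
Let $\Delta$ be defined by \eqref{eq:Delta}. For every $\delta>0$,
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\frac1N\log P^{\otimes N}\Big(\sup_{t\le T}|\Delta_t|>3N\delta\Big)=-\infty .
\]
\end{lemma}
\begin{proof}
We work under $P^{\otimes N}$. Let $h_s=F_s-F_{s^{(m)}}$, $G=\sigma^2\int_0^T|h_s|^2ds$ and $\rho(y)=(N^2\delta^2+|y|^2)^{1/2}$. The gradient of $\rho$ has norm at most $1$, and its Hessian is at most $\Id/(N\delta)$. The brackets of the $N^2$ entries of $\Delta$ add up to at most $NG$. It\^o's formula therefore gives
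\[
|\Delta_t|\le\rho(\Delta_t)\le N\delta+\mathcal M_t+\frac{G}{2\delta},\qquad
\mathcal M_t=\int_0^t\big\langle\nabla\rho(\Delta_s)\,h_s,\,dV_s\big\rangle,
\]
and $\langle\mathcal M\rangle_T\le G$. Fix $\lambda>0$ and put $\kappa=(\lambda+\delta^{-1})/2$. Then
\[
|\Delta_t|\le N\delta+\Big(\mathcal M_t-\frac\lambda2\langle\mathcal M\rangle_t\Big)+\kappa G .
\]
The maximal inequality for the martingale $\exp(\lambda\mathcal M-\lambda^2\langle\mathcal M\rangle/2)$ and Markov's inequality yield
\[
P^{\otimes N}\Big(\sup_{t\le T}|\Delta_t|>3N\delta\Big)\le e^{-\lambda N\delta}\big(1+\E e^{\lambda\kappa G}\big).
\]
Now $G$ is a sum of $N$ independent copies of $G_m=\sigma^2\int_0^T\big(f(x_s)-f(x_{s^{(m)}})\big)^2ds$, where $x$ has law $P$. The variable $G_m$ is bounded by $\sigma^2T$ and tends to $0$ pointwise. So $N^{-1}\log\E e^{\lambda\kappa G}=\log\E e^{\lambda\kappa G_m}\to0$ as $m\to\infty$. The upper limit in the statement is thus at most $-\lambda\delta$, and $\lambda$ is arbitrary.
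\end{proof}

\section{The covariance kernels}\label{app:cov}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Fix $t$. Let $K$ be any of the kernels $K_{q,\mu}$, $q_0\le q\le\infty$, extended by $0$ to $k\in\Z$. The functions $K^k$ are continuous, $|K^k|\le ba_k$ and $K^{-k}(s,u)=K^k(u,s)$. So
\[
(\bar Kg)^k(s)=\sum_{l\in\Z}\int_0^tg^l(u)K^{k-l}(u,s)\,du
\]
defines a bounded symmetric operator on $L^2=L^2(\Z\times[0,t])$.

\medskip\noindent
\textit{Step 1: Positivity.}
Let $g$ have finitely many nonzero components, and put $\xi^{ij}(v)=\int_0^tg^i(s)f(v^j_s)\,ds$. By the stationarity of $\mu$ and the summability of $R$,
\[
\langle\bar Kg,g\rangle_{L^2}=\lim_{p\to\infty}\frac1p\int\sum_{i,k\in\Z}\ \sum_{j,l=1}^p(R\one_{I_q\times I_q})(k-i,l-j)\,\xi^{ij}\xi^{kl}\,d\mu .
\]
This is nonnegative because $R\one_{I_q\times I_q}$ has a positive Fourier transform. Hence $\Id+\sigma^{-2}\bar K$ has an inverse of norm at most $1$. We set $L[K](t,\cdot)=(\Id+\sigma^{-2}\bar K)^{-1}K(t,\cdot)$, so that $L_\mu=L[K_\mu]$.

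For finite $q$, the integral operator in \eqref{eq:WH} is $\bar K$ acting on $(2q+1)$-periodic families. It is nonnegative too: cut a periodic $g$ off outside $[-p,p]$, apply the inequality above, divide by $p$ and let $p\to\infty$. So \eqref{eq:WH} has a unique solution in all cases.

\medskip\noindent
\textit{Step 2: A weighted bound.}
Let $w_k=1+|k|$, and set
\[
\|g\|_*^2=\sum_kw_k^2\|g^k\|_t^2,\qquad \|K\|_w=\sum_kw_k\sup_{[0,t]^2}|K^k|.
\]
Our kernels satisfy $\|K(t,\cdot)\|_*\le\|K\|_w\le C$. Since $w_k\le w_lw_{k-l}$, Young's inequality gives, for any kernel, positive or not,
\begin{equation}\label{eq:young}
\|\bar Kg\|_*\le\sqrt T\,\|K\|_w\|wg\|_{L^2}\le T\|K\|_w\|g\|_* .
\end{equation}
We claim that, for $g\in L^2$,
\begin{equation}\label{eq:resolvent}
g+\sigma^{-2}\bar Kg=h\quad\Longrightarrow\quad\|g\|_*\le C\|h\|_* .
\end{equation}
We use the classical commutator argument for the decay of an inverse. Let $\chi$ be multiplication by $\chi_k=w_k\wedge r$. As $|\chi_k-\chi_l|\le w_{k-l}$, the operator $\bar K\chi-\chi\bar K$ has norm at most $T\|K\|_w$ on $L^2$. From
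\[
(\Id+\sigma^{-2}\bar K)\chi g=\chi h+\sigma^{-2}(\bar K\chi-\chi\bar K)g
\]
and $\|g\|_{L^2}\le\|h\|_{L^2}$, we get $\|\chi g\|_{L^2}\le C\|h\|_*$. Letting $r\to\infty$ gives $\|wg\|_{L^2}\le C\|h\|_*$. The claim follows from $g=h-\sigma^{-2}\bar Kg$ and \eqref{eq:young}.

\medskip\noindent
\textit{Step 3: Proof of \eqref{eq:tail} and \eqref{eq:lip}.}
By \eqref{eq:resolvent}, $\|L[K](t,\cdot)\|_*\le C$, and Cauchy--Schwarz gives \eqref{eq:tail} for every $L[K]$. If $K'$ is another of our kernels, $g=(L[K]-L[K'])(t,\cdot)$ solves the equation in \eqref{eq:resolvent} with
\[
h=(K-K')(t,\cdot)-\sigma^{-2}(\bar K-\bar K')L[K'](t,\cdot).
\]
By \eqref{eq:young} and \eqref{eq:resolvent},
\begin{equation}\label{eq:LK}
\|L[K]-L[K']\|_{1,t}\le C\|g\|_*\le C\|K-K'\|_w .
\end{equation}
Since $0\le f\le1$ and $|f(x)-f(y)|\le1\wedge|x-y|$, coupling $\mu$ and $\nu$ gives $|K^k_\mu-K^k_\nu|\le a_k(1+b/b_0)D_t(\mu,\nu)$ on $[0,t]^2$. With \eqref{eq:LK}, this proves the first bound in \eqref{eq:lip}.

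For finite $q$, sum the equation for $L[K_{q,\mu}]$ over each residue class modulo $2q+1$. The resulting sums solve \eqref{eq:WH}, so $L^k_{q,\mu}=\sum_{l\equiv k}L[K_{q,\mu}]^l$ for $k\in I_q$. The tail bound gives $\|L_{q,\mu}-L[K_{q,\mu}]\|_{1,t}\le Cq^{-1/2}$, and by \eqref{eq:LK},
\[
\|L_{q,\mu}-L_\mu\|_{1,t}\le Cq^{-1/2}+C\sum_{(k,l)\notin I_q\times I_q}w_ka_kb_l=:\varepsilon_q\longrightarrow0 .
\]

\medskip\noindent
\textit{Step 4: Continuity.}
By \eqref{eq:WH} and \eqref{eq:tail}, $L^k_\mu(t,s)$ is continuous in $s$, uniformly in $t$. For $t<t'$, the restriction of $L_\mu(t',\cdot)-L_\mu(t,\cdot)$ to $[0,t]$ solves the equation in \eqref{eq:resolvent} with
\[
h^k(s)=K^k_\mu(t',s)-K^k_\mu(t,s)-\sigma^{-2}\sum_l\int_t^{t'}L^l_\mu(t',u)K^{k-l}_\mu(u,s)\,du .
\]
The last term has $\|\cdot\|_*$ norm at most $C(t'-t)$. The norm of the difference of the first two tends to $0$ uniformly as $t'-t\to0$, because each $K^k_\mu$ is uniformly continuous and bounded by $ba_k$. By \eqref{eq:resolvent}, $L^k_\mu$ is jointly continuous.
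\end{proof}

\end{document}
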